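# Sampling and interpolation near the critical density by maximizing a determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agora, Antezana and Cabrelli proved that Paley–Wiener spaces on locally compact abelian groups have sampling sets and interpolation sets whose uniform density is arbitrarily close to the critical density. We give a short, self-contained proof. Inside a finite box we choose the subset that maximizes a shifted determinant, and we repeat it along a tiling. This gives the interpolation sets, and taking complements gives the sampling sets. The finite step is a one-paragraph proof of the restricted invertibility theorem.

## 1. Introduction

### The theorem

Let $G$ be a locally compact abelian group whose dual is compactly generated. As in [1, 10], write
$$
G=\mathbb R^d\times\mathbb T^m\times\Delta,\qquad 
\widehat G=\mathbb R^d\times\mathbb Z^m\times\widehat\Delta,\qquad 
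H_0=\mathbb Z^d\times\{0\}\times\Delta .
$$
Here $\Delta$ is discrete, $\mathbb T=\mathbb R/\mathbb Z$, and the characters of $\mathbb R^d$ are $e^{2\pi i x\cdot\xi}$. The Haar measure $|\cdot|$ on $\widehat G$ is the product of Lebesgue measure, counting measure and the Haar probability measure of $\widehat\Delta$. The group $G$ carries the dual measure.

For compact $\Omega\subset\widehat G$, let $PW_\Omega$ be the space of $f\in L^2(G)$ whose Fourier transform vanishes almost everywhere off $\Omega$. Put $e_x(\gamma)=\overline{\gamma(x)}$, so that $f(x)=\langle\hat f,e_x\rangle_{L^2(\Omega)}$.

A set $J\subset G$ is *sampling* if $\sum_{x\in J}|f(x)|^2\asymp\|f\|^2$ on $PW_\Omega$. It is *interpolating* if every element of $\ell^2(J)$ is the restriction of some $f\in PW_\Omega$. By Hilbert space duality, $J$ is interpolating whenever $(e_x)_{x\in J}$ is a Riesz sequence in $L^2(\Omega)$, that is, whenever $\|\sum a_xe_x\|_{L^2(\Omega)}^2\asymp\sum|a_x|^2$.

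Densities are defined as in [1, 10]. For uniformly discrete sets $J,J'$ and numbers $\alpha,\alpha'\ge0$, write $\alpha J\preccurlyeq\alpha'J'$ if for every $\eta>0$ there is a compact $K\subset G$ such that
$$
(1-\eta)\,\alpha\,\#(J\cap L)\le\alpha'\,\#\bigl(J'\cap(L+K)\bigr)\qquad\text{for all compact }L\subset G.
$$
This relation is transitive. Set
$$
\mathcal D^-(J)=\sup\{\alpha:\alpha H_0\preccurlyeq J\},\qquad 
\mathcal D^+(J)=\inf\{\alpha:J\preccurlyeq\alpha H_0\}.
$$
When these numbers agree, their common value is the *uniform density* $\mathcal D(J)$.

**Theorem** (Agora–Antezana–Cabrelli [1, Theorem 3.5]). *Let $\Omega\subset\widehat G$ be compact and let $\varepsilon>0$.*

*(i) $PW_\Omega$ has a sampling set of uniform density at most $|\Omega|+\varepsilon$.*

*(ii) $PW_\Omega$ has an interpolation set of uniform density at least $|\operatorname{int}\Omega|-\varepsilon$. In particular, if $|\partial\Omega|=0$, the density is at least $|\Omega|-\varepsilon$.*

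In [1] the group is also assumed second countable and noncompact. We do not need these assumptions.

### Previous work

Gröchenig, Kutyniok and Seip [10] extended Landau's necessary conditions to this setting: sampling forces $\mathcal D^-\ge|\Omega|$, and interpolation forces $\mathcal D^+\le|\Omega|$. They asked whether these bounds can be approached. Marzo [14] had shown this for $\mathbb R^d$.

The general proof in [1] constructs Riesz bases on sets that approximate $\Omega$. It has five components:

1. a fibrewise criterion for Riesz bases in shift-invariant spaces;
2. a theorem on Riesz bases for multi-tiles, following Grepstad–Lev [9] and Kolountzakis [11];
3. approximation by quasi-dyadic cubes, built from quotients of $\widehat G$ by small compact subgroups;
4. a theorem lifting Riesz bases from these quotients;
5. the Landau-type theorem of [10], which identifies the density of the resulting set.

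Later work proves more with additional tools. Quasicrystals give universal sampling and interpolation sets in those groups that admit simple quasicrystals [2]; see also [16]. Bownik and van Velthoven [5] proved (i) with density at most $(1+\varepsilon)|\Omega|$ and frame bounds $A(\varepsilon)|\Omega|$ and $B(\varepsilon)|\Omega|$. They retain the cubes and the lifting, and add sparsification and a selector theorem of Kadison–Singer type. In [6, 7] they use selector theorems to obtain near-critical frames and Riesz sequences in general reproducing kernel spaces, including arbitrary spectra of finite measure in $\mathbb R^d$.

### What is new

The contribution is the proof, which uses none of the five components above and no Kadison–Singer theory. The decomposition of $G$ is already needed to state the theorem. Beyond it we use only linear algebra, Plancherel's theorem, the Urysohn and Stone–Weierstrass theorems, and the structure of finitely generated abelian groups. The sets lie in one prescribed lattice, their densities are computed by counting, and their frame and Riesz bounds are explicit.

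The main new step is the proof of Lemma 1. Its statement is a form of the restricted invertibility theorem of Bourgain and Tzafriri [4], as sharpened by Spielman and Srivastava [17]. That theorem has proofs by an iterated barrier argument [17] and by interlacing polynomials [13]. We obtain it from a single extremal choice. To my knowledge this argument is new.

Several surrounding ideas are known. Maximizing a determinant goes back to Fekete and Auerbach, and volume maximization is one step in Naor and Youssef's work on restricted invertibility [15]. Restricted invertibility was applied to exponentials in [4, 18]. Selection block by block appears in [3, 8]. The complementation between Riesz sequences and frames is standard; see [12, Lemma 1.1].

## 2. The finite step

For a matrix $T$ indexed by a finite set $E$, and for $S\subset E$, let $T_S$ be the principal submatrix indexed by $S$. Matrix inequalities are inequalities of quadratic forms.

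**Lemma 1.** *Let $T$ be a Hermitian matrix indexed by $E$, with $0\le T\le I$ and all diagonal entries equal to $\rho$. For every $\delta>0$ there is $S\subset E$ such that*
$$
T_S\ge\delta^2I\qquad\text{and}\qquad \#S\ge(\rho-2\delta)\,\#E .
$$

*Proof.* Call $S$ admissible if $B_S=T_S-\delta^2I$ is positive definite. The empty set is admissible, with determinant $1$. Choose an admissible $S$ that maximizes
$$
\delta^{-\#S}\det B_S .
$$
Put $R=B_S^{-1}$. For $x\in E$ let $t_x$ be the column vector $(T_{sx})_{s\in S}$.

*Removing a point.* For $x\in S$ the set $S\setminus\{x\}$ is admissible. Cramer's rule and maximality give
$$
R_{xx}=\frac{\det B_{S\setminus\{x\}}}{\det B_S}\le\frac1\delta. \tag{1}
$$

*Adding a point.* For $x\notin S$, the Schur complement of $B_S$ in $B_{S\cup\{x\}}$ is $\sigma=\rho-\delta^2-t_x^*Rt_x$. If $\sigma>\delta$, then $S\cup\{x\}$ is admissible and $\det B_{S\cup\{x\}}=\sigma\det B_S$, contradicting maximality. Hence
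$$
t_x^*Rt_x\ge\rho-\delta-\delta^2. \tag{2}
$$
Inequality (2) also holds for $x\in S$, because $R\ge T_S^{-1}$ gives $t_x^*Rt_x=(T_SRT_S)_{xx}\ge\rho$.

*Summing.* We have $\sum_{x\in E}t_xt_x^*=(T^2)_S\le T_S$ and $RT_S=I+\delta^2R$. Summing (2) over $E$ and using (1),
$$
(\rho-\delta-\delta^2)\,\#E\le\operatorname{tr}(RT_S)=\#S+\delta^2\operatorname{tr}R\le(1+\delta)\,\#S .
$$
Divide by $1+\delta$, and note that $\rho/(1+\delta)\ge\rho-\delta$ since $0\le\rho\le1$. ∎

## 3. Repeating along a tiling

Let $H$ be a discrete abelian group. We write $A\oplus Z$ for $A+Z$ when the translates $A+z$, $z\in Z$, are pairwise disjoint.

**Boxes.** For every finite $K\subset H$ and every $\delta>0$ there are finite sets $E\subset F$ and a set $Z$ such that
$$
H=F\oplus Z,\qquad E+K\subset F,\qquad \#E\ge(1-\delta)\,\#F. \tag{3}
$$
Indeed, identify the subgroup generated by $K$ with $\mathbb Z^r\times\Phi$, where $\Phi$ is finite. Choose $k\in\mathbb N$ with $K\subset[-k,k]^r\times\Phi$. For large $n$ take
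$$
F=\{1,\dots,n\}^r\times\Phi,\qquad E=\{k+1,\dots,n-k\}^r\times\Phi .
$$
Translates of $F$ tile the subgroup, hence each of its cosets, hence $H$.

Let $X=\widehat H$, with Haar probability measure $\mu$. The characters $e_h$, $h\in H$, form an orthonormal basis of $L^2(X)$. A function *has frequencies in* $\Lambda\subset H$ if it lies in the closed span of $\{e_h:h\in\Lambda\}$.

**Proposition 2.** *Let $V\subset X$ be open and let $0<\delta<1$. There are a tiling $H=F\oplus Z$ with $F$ finite, and a set $S\subset F$ with $\#S/\#F\ge\mu(V)-4\delta$, such that*
$$
\int_V|p|^2\,d\mu\ge\frac{\delta^2}{2}\,\|p\|^2
\qquad\text{whenever } p\in L^2(X)\text{ has frequencies in }S\oplus Z. \tag{4}
$$

*Proof.* There is a trigonometric polynomial $w$ on $X$ with
$$
0\le w\le1,\qquad w\le\delta^2/2\ \text{ off }V,\qquad \rho:=\int w\,d\mu\ge\mu(V)-\delta .
$$
To find it, use regularity and Urysohn's lemma to choose a continuous $v$ with $0\le v\le\mathbf 1_V$ and $\int v\,d\mu>\mu(V)-\delta$. Then, for small $\eta>0$, approximate $\eta+(1-2\eta)v$ uniformly within $\eta$ by a real trigonometric polynomial.

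Let $K$ be the finite set of frequencies of $w$, and take $E,F,Z$ as in (3). The quadratic form
$$
a\longmapsto\int\Bigl|\sum_{x\in E}a_xe_x\Bigr|^2w\,d\mu
$$
has a matrix $T$ with $0\le T\le I$ and constant diagonal $\rho$. Lemma 1 gives $S\subset E$ with $T_S\ge\delta^2I$ and, by (3),
$$
\#S/\#F\ge\rho-3\delta\ge\mu(V)-4\delta .
$$

By continuity, it suffices to prove (4) for finite sums $p=\sum_{z\in Z}e_zp_z$ in which each $p_z$ has frequencies in $S$. Both $e_zp_z$ and $w\,e_zp_z$ have frequencies in the tile $F+z$. The summands are therefore orthogonal both in $L^2(\mu)$ and in $L^2(w\,d\mu)$, and
$$
\int|p|^2w\,d\mu=\sum_z\int|p_z|^2w\,d\mu\ge\delta^2\sum_z\|p_z\|^2=\delta^2\|p\|^2 .
$$
Since $w\le\mathbf 1_V+\delta^2/2$, inequality (4) follows. ∎

## 4. Proof of the theorem

We may assume $\varepsilon\le1$. Choose a positive integer $N$ such that
$$
\Omega\subset Q:=[-\tfrac N2,\tfrac N2)^d\times\bigl(\mathbb Z\cap[-\tfrac N2,\tfrac N2)\bigr)^m\times\widehat\Delta ,
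$$
and put
$$
H=(\tfrac1N\mathbb Z)^d\times(\tfrac1N\mathbb Z/\mathbb Z)^m\times\Delta,\qquad M=N^{d+m},\qquad \delta=\frac{\varepsilon}{4M}.
$$
The lattice $H$ contains $H_0$ with index $M$. All its subsets are uniformly discrete.

Restriction of characters, $\pi:\widehat G\to X=\widehat H$, is reduction modulo $N$ in the first $d+m$ coordinates. It is continuous and open. It maps $Q$ bijectively onto $X$ and carries the Haar measure on $Q$ to $M\mu$. We use it to regard functions on $Q$ as functions on $X$; this respects the notation $e_h$ for $h\in H$.

**Densities.** If $H=F\oplus Z$ with $F$ finite, then
$$
\mathcal D(A\oplus Z)=M\,\frac{\#A}{\#F}\qquad\text{for every }A\subset F. \tag{5}
$$
To see this, consider any two direct sums $A\oplus Y$ and $A'\oplus Y$ in $H$, with $A,A'$ finite. If $A+y$ meets a compact set $L$, then $A'+y\subset L+A'-A$. Counting such $y\in Y$ gives
$$
\#A'\cdot\#\bigl((A\oplus Y)\cap L\bigr)\le\#A\cdot\#\bigl((A'\oplus Y)\cap(L+A'-A)\bigr).
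$$
Apply this in both directions to the pair $A\oplus Z$, $F\oplus Z$. Do the same for the pair $H$, $H_0$, taking $Y=H_0$. With $\theta=M\,\#A/\#F$, transitivity gives $\theta H_0\preccurlyeq A\oplus Z\preccurlyeq\theta H_0$. Thus $\mathcal D^+\le\theta\le\mathcal D^-$.

The standard inequality $\mathcal D^-\le\mathcal D^+$ now gives (5). (It holds because $\alpha H_0\preccurlyeq\beta H_0$ forces $\alpha\le\beta$. Indeed, given $0<\eta<1$ and the corresponding $K$, apply (3) in $H_0$ to $K\cap H_0$ and $\eta$, and test with $L=E$. This gives $(1-\eta)^2\alpha\le\beta$.)

**Interpolation.** Apply Proposition 2 to the open set $V=\pi(\operatorname{int}\Omega)$, and let $J=S\oplus Z$. By (5),
$$
\mathcal D(J)\ge M(\mu(V)-4\delta)=|\operatorname{int}\Omega|-\varepsilon .
$$
By (4) and orthogonality on $Q$, every $a\in\ell^2(J)$ satisfies
$$
\frac{M\delta^2}{2}\sum_{h\in J}|a_h|^2\le\Bigl\|\sum_{h\in J}a_he_h\Bigr\|_{L^2(\Omega)}^2\le M\sum_{h\in J}|a_h|^2 .
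$$
So $J$ is an interpolation set. This proves (ii).

**Sampling.** Apply Proposition 2 to the open set $V=X\setminus\pi(\Omega)$, and let
$$
J=H\setminus(S\oplus Z)=(F\setminus S)\oplus Z .
$$
By (5),
$$
\mathcal D(J)\le M(1-\mu(V)+4\delta)=|\Omega|+\varepsilon .
$$
Let $f\in PW_\Omega$, and regard $\hat f$ as a function $g\in L^2(X)$ vanishing on $V$. Split it orthogonally as $g=p+q$, where $p$ has frequencies in $S\oplus Z$ and $q$ has frequencies in $J$. On $V$ we have $p=-q$, so (4) gives $\frac{\delta^2}{2}\|p\|^2\le\|q\|^2$. Hence
$$
\|q\|^2\le\|g\|^2\le(1+2\delta^{-2})\|q\|^2\le3\delta^{-2}\|q\|^2 .
$$
Also $\|f\|^2=M\|g\|^2$, and $f(h)=M\langle g,e_h\rangle_{L^2(X)}$ for $h\in H$. Therefore $\sum_{h\in J}|f(h)|^2=M^2\|q\|^2$, and
$$
\frac{M\delta^2}{3}\,\|f\|^2\le\sum_{h\in J}|f(h)|^2\le M\|f\|^2 .
$$
So $J$ is a sampling set. This proves (i). ∎

## 5. Two by-products

**Explicit bounds.** In both parts $J\subset H$, and the frame or Riesz bounds can be taken to be $\varepsilon^2/(48M)$ and $M$, where $M=|Q|$ and $0<\varepsilon\le1$. They depend on $\Omega$ only through the size of a box containing it. They do not recover the bounds of [5], which scale with $|\Omega|$.

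**The Spielman–Srivastava constants.** Let $0\le T\le I$ be any nonzero $n\times n$ matrix, and put $\rho=\operatorname{tr}T/n$. In the proof of Lemma 1, maximize $\tau^{-\#S}\det(T_S-cI)$ over the sets $S$ for which $T_S-cI$ is positive definite, where $c,\tau>0$. Then (1) becomes $R_{xx}\le1/\tau$, and (2) becomes $t_x^*Rt_x\ge T_{xx}-c-\tau$. Summing gives
$$
(\rho-c-\tau)\,n\le(1+c/\tau)\,\#S .
$$
For $0<\eta<1$, take $c=\eta^2\rho$ and $\tau=\eta(1-\eta)\rho$. We obtain
$$
\#S\ge(1-\eta)^2\operatorname{tr}T,\qquad T_S\ge\eta^2\,\frac{\operatorname{tr}T}{n}\,I .
$$
This is the restricted invertibility theorem with the constants of [17].

## References

[1] E. Agora, J. Antezana, C. Cabrelli, *Multi-tiling sets, Riesz bases, and sampling near the critical density in LCA groups*, Adv. Math. 285 (2015), 454–477; arXiv:1404.2317.

[2] E. Agora, J. Antezana, C. Cabrelli, B. Matei, *Existence of quasicrystals and universal stable sampling and interpolation in LCA groups*, Trans. Amer. Math. Soc. (2019), doi:10.1090/tran/7723.

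[3] R. Balan, P. Casazza, Z. Landau, *Redundancy for localized and Gabor frames*, arXiv:0904.4471.

[4] J. Bourgain, L. Tzafriri, *Invertibility of "large" submatrices with applications to the geometry of Banach spaces and harmonic analysis*, Israel J. Math. 57 (1987), 137–224.

[5] M. Bownik, J. T. van Velthoven, *On exponential frames near the critical density*, arXiv:2411.19562.

[6] M. Bownik, J. T. van Velthoven, *Frame redundancy and Beurling density*, arXiv:2509.11887.

[7] M. Bownik, J. T. van Velthoven, *Riesz sequences near the critical density*, arXiv:2609.21589.

[8] P. Casazza, G. Pfander, *Infinite dimensional restricted invertibility*, J. Funct. Anal. 263 (2012).

[9] S. Grepstad, N. Lev, *Multi-tiling and Riesz bases*, Adv. Math. 252 (2014), 1–6.

[10] K. Gröchenig, G. Kutyniok, K. Seip, *Landau's necessary density conditions for LCA groups*, J. Funct. Anal. 255 (2008), 1831–1850.

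[11] M. Kolountzakis, *Multiple lattice tiles and Riesz bases of exponentials*, Proc. Amer. Math. Soc. 143 (2015).

[12] W. Lawton, *Minimal sequences and the Kadison–Singer problem*, arXiv:0911.5559.

[13] A. Marcus, D. Spielman, N. Srivastava, *Interlacing families III: sharper restricted invertibility estimates*, arXiv:1712.07766.

[14] J. Marzo, *Riesz basis of exponentials for a union of cubes in $\mathbb R^d$*, arXiv:math/0601288.

[15] A. Naor, P. Youssef, *Restricted invertibility revisited*, arXiv:1601.00948.

[16] C. Richard, C. Schumacher, *On sampling and interpolation by model sets*, arXiv:1809.10750.

[17] D. Spielman, N. Srivastava, *An elementary proof of the restricted invertibility theorem*, Israel J. Math. 190 (2012); arXiv:0911.1114.

[18] R. Vershynin, *Coordinate restrictions of linear operators in $\ell_2^n$*, preprint, 2000.
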